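\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{A short construction of forced waves of parabolic-elliptic Keller-Segel models in shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the two theorems of Shen and Xue on the existence of forced waves of
\[
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(r(x-ct)-bu),& x\in\R,\\
0=v_{xx}-\nu v+\mu u,& x\in\R.
\end{cases}
\]
The profile equation is solved on bounded intervals, with its natural upper bound as the boundary value at both ends. An elementary bound on $u'/u$ then keeps the solutions from vanishing as the intervals grow. The argument also needs weaker hypotheses. If $r(-\infty)<0<r(\infty)=\sup r=r^*$ and $b>2\chi\mu$, it gives a wave connecting $(\frac{r^*}{b},\frac{\mu r^*}{\nu b})$ and $(0,0)$ for every $c>-2\sqrt{r^*}$, and this range is optimal. If $r(\pm\infty)<0$ and the generalized principal eigenvalue is positive, it gives a wave connecting $(0,0)$ and $(0,0)$ whenever $b>\chi\mu$.
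\end{abstract}

\section{Introduction}

We study the chemotaxis system
\begin{equation}\label{KS}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(r(x-ct)-bu),& x\in\R,\\
0=v_{xx}-\nu v+\mu u,& x\in\R,
\end{cases}
\end{equation}
with $\chi,b,\nu,\mu>0$ and $c\in\R$. It models a population $u$ that is attracted by its own chemical signal $v$ and lives in a habitat moving at speed $c$. The growth rate $r$ is continuous and has finite limits $r(\pm\infty)$, and $r^*:=\sup_\R r>0$. Two kinds of habitat are considered.

\medskip
\noindent{\bf Case 1.} {\it The habitat is favorable at one end: $r(-\infty)<0<r(\infty)=r^*$.}

\medskip
\noindent{\bf Case 2.} {\it The habitat is unfavorable at both ends: $r(\pm\infty)<0$.}

\medskip
A {\it forced wave solution} of \eqref{KS} is a positive classical solution of the form $(\phi(x-ct),\psi(x-ct))$. Its profile $(\phi,\psi)$ solves
\begin{equation}\label{profile}
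\phi''+c\phi'-\chi(\phi\psi')'+\phi(r(x)-b\phi)=0,\qquad \psi''-\nu\psi+\mu\phi=0
\end{equation}
on $\R$. The wave {\it connects} $(u_+,v_+)$ and $(u_-,v_-)$ if $(\phi,\psi)(\pm\infty)=(u_\pm,v_\pm)$.

For $\chi=0$, forced waves were obtained by Hu and Zou \cite{HZ} in Case 1 and by Berestycki et al.\ \cite{BDNZ} in Case 2. For $\chi>0$ the comparison principle is lost. Traveling waves for $\chi>0$ and constant $r$ were constructed in \cite{NPR,SS2,SSX,HR}, among other works.

Shen and Xue \cite{SX2} treated $\chi>0$ in a shifting habitat, assuming in addition that $r$ is H\"older continuous and $r\ge\min\{r(-\infty),r(\infty)\}$. Their Theorem 1.1 gives, in Case 1, a forced wave connecting $(\frac{r^*}{b},\frac{\mu r^*}{\nu b})$ and $(0,0)$ under the hypothesis

\medskip
\noindent{\bf (H1)} $b>2\chi\mu$ and $c>\frac{\chi\mu r^*}{2\sqrt\nu(b-\chi\mu)}-2\sqrt{\frac{r^*(b-2\chi\mu)}{b-\chi\mu}}$.

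\medskip
\noindent Their Theorem 1.2 gives, in Case 2 and for sufficiently small $\chi$, a forced wave connecting $(0,0)$ and $(0,0)$ under the hypothesis

\medskip
\noindent{\bf (H2)} $b\ge\frac32\chi\mu$ and $\lambda_\infty>0$.

\medskip
\noindent Here $\lambda_\infty=\lim_{L\to\infty}\lambda_L$, and $\lambda_L$ is the principal eigenvalue of
\begin{equation}\label{eig}
w''+cw'+r(x)w=\lambda w\quad\text{in }(-L,L),\qquad w(\pm L)=0.
\end{equation}

The proofs in \cite{SX2} freeze the signal, take the long time limit of a parabolic equation on $\R$, and apply Schauder's theorem to the resulting map. This requires barriers that work for every frozen signal. The upper ones are exponential. The lower ones come from an ignition front in Case 1 and from entire solutions of an auxiliary Dirichlet problem in Case 2. Continuity of the map rests on uniqueness theorems for the frozen equation, one of which uses the part metric.

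Two recent papers treat time-periodic habitats. The existence hypothesis of Xue and Zhao \cite{XZ} reduces to (H1) in the autonomous case. Vo \cite{Vo} obtains forced waves for weak chemotaxis by a Fredholm and implicit function argument in weighted spaces.

Our aim is to prove both theorems of \cite{SX2} by one elementary construction.

\subsection{Statement of the main results}

\begin{tm}\label{thm1}
Let $r$ be as in Case 1, $b>2\chi\mu$ and $c>-2\sqrt{r^*}$. Then \eqref{KS} has a forced wave solution connecting $(\frac{r^*}{b},\frac{\mu r^*}{\nu b})$ and $(0,0)$.
\end{tm}

\begin{tm}\label{thm2}
Let $r$ be as in Case 2, $b>\chi\mu$ and $\lambda_\infty>0$. Then \eqref{KS} has a forced wave solution connecting $(0,0)$ and $(0,0)$.
\end{tm}

\begin{rk}\rm
\begin{itemize}
\item[(1)] (H1) implies $c>-2\sqrt{r^*}$, and (H2) implies $b>\chi\mu$. So these theorems contain \cite[Theorems 1.1 and 1.2]{SX2}.

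\item[(2)] Theorem \ref{thm2} was conjectured in \cite{SX2} on numerical evidence. So was the conclusion of Theorem \ref{thm1} for all $b>\chi\mu$. When $\chi\mu<b\le2\chi\mu$, our proof gives a forced wave with $\phi(-\infty)=0<\liminf_{x\to\infty}\phi(x)$, but it does not show that $\phi(\infty)$ exists. The range of $c$ is optimal by Proposition \ref{sharp}, which is not used in the existence proofs.

\item[(3)] We use only the theorems of Schauder and Arzel\`a-Ascoli and textbook facts about linear second order ODEs. The fixed point map solves a linear problem on a compact interval, and its only barriers are constants. Lower bounds are proved afterwards, for the fixed point alone, whose signal is small wherever its density is small. This is why the auxiliary problems and uniqueness theorems of \cite{SX2} are not needed, and why the hypotheses improve.

\item[(4)] Several ideas come from earlier work. Approximating waves on bounded intervals is classical \cite{BNS} and was used for chemotaxis in \cite{NPR,HR}. Freezing the signal follows \cite{SS2,SX2}. Controlling the chemotactic terms by a power of the density is an idea of Hamel and Henderson \cite{HH}, based on a parabolic Harnack inequality from \cite{BHR}. It was applied to persistence in \cite{SSX,SX1,Vo}. Lemma \ref{key} is a stationary version, in which the Riccati equation replaces that inequality. The two inequalities in the proof of Lemma \ref{ends} are a stationary form of the squeezing argument of \cite{TW,SS1}, which also appears in \cite{SX2}.
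\end{itemize}
\end{rk}

Section 2 contains the part of the construction common to both cases. Theorem \ref{thm1} is proved in section 3 and Theorem \ref{thm2} in section 4.

\section{Preliminary lemmas}

In this section $r$ is as in either case, $c\in\R$ is arbitrary, and $b>\chi\mu$. Put
\[
\beta=b-\chi\mu,\qquad M=\frac{r^*}{\beta},\qquad \mathcal E=\{u\in C(\R):0\le u\le M\}.
\]
For bounded continuous $u$, the unique bounded solution of $v''-\nu v+\mu u=0$ and its derivative are
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_u(x)&=\frac{\mu}{2\sqrt\nu}\int_\R e^{-\sqrt\nu|z|}u(x+z)\,dz,\\
\Psi_u'(x)&=\frac{\mu}{2}\int_\R \operatorname{sgn}(z)\,e^{-\sqrt\nu|z|}u(x+z)\,dz.
\end{aligned}
\end{equation}
Hence, for $u\ge0$,
\begin{equation}\label{Psi-bounds}
\mu\inf u\le\nu\Psi_u\le\mu\sup u,\qquad |\Psi_u'|\le\sqrt\nu\,\Psi_u.
\end{equation}
By dominated convergence, locally uniform convergence of $u$ in $\mathcal E$ implies that of $\Psi_u$ and $\Psi_u'$. Likewise $\Psi_u(\pm\infty)=\frac\mu\nu u(\pm\infty)$ whenever the limit on the right exists.

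The pair $(u,\Psi_u)$ solves \eqref{profile} if and only if
\begin{equation}\label{ode}
u''+a_uu'+q_uu=0,\qquad\text{where}\quad a_u=c-\chi\Psi_u',\quad q_u=r-\chi\nu\Psi_u-\beta u.
\end{equation}
By \eqref{Psi-bounds}, we can fix $A\ge r^*$ such that $|a_u|\le A$ and $|q_u|\le A$ on $\R$ for all $u\in\mathcal E$. Set $K=A+1$.

\begin{lem}\label{approx}
For each integer $n\ge1$ there is a positive $u_n\in\mathcal E\cap C^2([-n,n])$ that solves \eqref{ode} on $[-n,n]$ and equals $M$ for $|x|\ge n$.
\end{lem}

\begin{proof}
Regard $\mathcal E_n=\{u\in\mathcal E: u(x)=M\text{ for }|x|\ge n\}$ as a closed convex subset of $C([-n,n])$. For $u\in\mathcal E_n$, the linear problem
\begin{equation}\label{linear}
-U''-a_uU'+AU=(A+q_u)u\quad\text{on }[-n,n],\qquad U(\pm n)=M
\end{equation}
has a unique solution $U=Tu$, because $A>0$. Since $-A\le q_u\le\beta(M-u)$ and $\beta u\le A$,
\[
0\le(A+q_u)u\le Au+\beta u(M-u)\le AM.
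\]
The maximum principle gives $0\le U\le M$, so $T$ maps $\mathcal E_n$ into itself.

Moreover, $|U''|\le A|U'|+AM$, and $U'$ has a zero by Rolle's theorem. Gronwall's inequality then bounds $U'$ and $U''$ independently of $u$, so $T(\mathcal E_n)$ is relatively compact in $C^1([-n,n])$. If $u^k\to u$ in $\mathcal E_n$, every $C^1$ limit point of $(Tu^k)$ solves \eqref{linear} and therefore equals $Tu$. Thus $T$ is continuous, and by Schauder's theorem it has a fixed point $u_n$. This function solves \eqref{ode} on $[-n,n]$.

A zero of $u_n$ would be an interior minimum, hence a double zero. Uniqueness for linear initial value problems would then give $u_n\equiv0$ on $[-n,n]$, whereas $u_n(n)=M$.
\end{proof}

The following estimate is the main step. It says that $u_n$ is a super-solution of a local equation of KPP type.

\begin{lem}\label{key}
There are $\alpha,C>0$, independent of $n$, such that $p=u_n'/u_n$ satisfies
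\begin{equation}\label{main}
|p|<K\qquad\text{and}\qquad p'+p^2+cp+r(x)\le Cu_n^\alpha\qquad\text{on }[-n,n].
\end{equation}
\end{lem}

\begin{proof}
Write $u=u_n$. By \eqref{ode},
\begin{equation}\label{riccati}
p'+p^2+a_up+q_u=0.
\end{equation}
Wherever $|p|=K$, this gives $p'\le-K^2+AK+A=-1$. Since $u\le M=u(\pm n)$, we have $p(-n)\le0\le p(n)$. So $p'\ge0$ would hold at the first point where $p=K$, and also at the last point where $p=-K$. Neither point can exist, and thus $|p|<K$.

As $u$ is constant outside $(-n,n)$, the function $\ln u$ is $K$-Lipschitz on all of $\R$. With $\alpha=\min\{1,\frac{\sqrt\nu}{2K}\}$ we get, for all $x,z\in\R$,
\[
u(x+z)\le M^{1-\alpha}u(x+z)^\alpha\le M^{1-\alpha}u(x)^\alpha e^{\sqrt\nu|z|/2}.
\]
Inserting this in \eqref{Psi} gives $\Psi_u\le\frac{2\mu}{\nu}M^{1-\alpha}u^\alpha$. By \eqref{riccati} and \eqref{Psi-bounds},
\[
p'+p^2+cp+r=\chi\Psi_u'\,p+\chi\nu\Psi_u+\beta u\le\chi(K\sqrt\nu+\nu)\Psi_u+\beta u\le Cu^\alpha,
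\]
where $C=\big(2\chi\mu(1+K/\sqrt\nu)+\beta\big)M^{1-\alpha}$.
\end{proof}

\begin{lem}\label{limit}
A subsequence of $(u_n)$ converges locally uniformly to a solution $\phi\in\mathcal E\cap C^2(\R)$ of \eqref{ode} with $\phi'$ and $\phi''$ bounded. Either $\phi\equiv0$ or $\phi>0$ on $\R$.
\end{lem}

\begin{proof}
On $[-n,n]$ we have $|u_n'|\le KM$ and hence $|u_n''|\le A(K+1)M$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^1$ on every compact interval. The coefficients $a_{u_n}$ and $q_{u_n}$ then converge locally uniformly, and by \eqref{ode} so does $u_n''$. Hence the limit $\phi$ solves \eqref{ode} and obeys the same bounds. Finally, $\phi(x)\ge e^{-K|x-y|}\phi(y)$ for all $x,y$, because this holds for each $u_n$.
\end{proof}

From now on, until the end of the existence proofs, $\phi$ denotes this limit.

\begin{lem}\label{ends}
\begin{itemize}
\item[(1)] If $r(\infty)<0$, then $\phi(\infty)=0$. If $r(-\infty)<0$, then $\phi(-\infty)=0$.
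\item[(2)] If $b>2\chi\mu$ and $\liminf_{x\to\infty}\phi(x)>0$, then $\phi(\infty)=r(\infty)/b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\overline\phi$ and $\underline\phi$ be the upper and lower limits of $\phi$ at $\infty$. Choose $x_k\to\infty$ with $\phi(x_k)\to\overline\phi$. As in Lemma \ref{limit}, a subsequence of $\phi(\cdot+x_k)$ converges to a solution $U$ of \eqref{ode} with $r$ replaced by the constant $r(\infty)$. We have $\underline\phi\le U\le\overline\phi=U(0)$. Thus $U'(0)=0$, $U''(0)\le0$ and, by \eqref{Psi-bounds}, $\nu\Psi_U(0)\ge\mu\underline\phi$. The equation at $x=0$ gives the first of the inequalities
\[
\overline\phi\,\big(r(\infty)-\chi\mu\underline\phi-\beta\overline\phi\big)\ge0,\qquad
\underline\phi\,\big(r(\infty)-\chi\mu\overline\phi-\beta\underline\phi\big)\le0.
\]
The second follows in the same way from a sequence with $\phi(x_k)\to\underline\phi$.

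If $r(\infty)<0$, the first inequality forces $\overline\phi=0$. The same argument applies at $-\infty$, which proves (1). If $\underline\phi>0$, the two inequalities give
\[
\beta\overline\phi+\chi\mu\underline\phi\le r(\infty)\le\beta\underline\phi+\chi\mu\overline\phi.
\]
Hence $(b-2\chi\mu)(\overline\phi-\underline\phi)\le0$. For $b>2\chi\mu$ we conclude that $\overline\phi=\underline\phi=r(\infty)/b$.
\end{proof}

\section{Forced wave solutions in Case 1}

In this section we use \eqref{main} to bound $u_n$ from below on a fixed half-line. We then show that the condition on $c$ is necessary.

\begin{proof}[Proof of Theorem \ref{thm1}]
The hypothesis $c>-2\sqrt{r^*}$ says exactly that
\[
3\eta:=\min_{s\ge0}\,(s^2+cs+r^*)>0.
\]
Choose $R>0$ with $r\ge r^*-\eta$ on $[R,\infty)$, and $\delta\in(0,M)$ with $C\delta^\alpha\le\eta$. By \eqref{main}, the function $p=u_n'/u_n$ satisfies
\begin{equation}\label{slope}
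p'(x)\le-\eta\qquad\text{whenever } R\le x\le n,\ \ u_n(x)\le\delta\ \text{ and }\ p(x)\ge0.
\end{equation}

We claim that $u_n>\delta$ on $[R+K/\eta,\infty)$ for every $n$. If not, $u_n$ attains its minimum over this half-line at a point $y<n$ with $u_n(y)\le\delta$. Then $p(y)\ge0$, whether or not $y$ is the endpoint. Let $z$ be the least number in $[R,y]$ such that $p\ge0$ on $[z,y]$. On $[z,y]$ we have $u_n\le u_n(y)\le\delta$, and so $p'\le-\eta$ by \eqref{slope}. In particular $p(z)\ge0>p'(z)$, so $p$ is positive just to the left of $z$. By minimality, $z=R$. But then
\[
p(R)\ge p(y)+\eta(y-R)\ge K,
\]
contrary to \eqref{main}. This proves the claim.

It follows that $\phi\ge\delta$ on $[R+K/\eta,\infty)$, and $\phi>0$ on $\R$ by Lemma \ref{limit}. Lemma \ref{ends}(1) gives $\phi(-\infty)=0$. Up to here only $b>\chi\mu$ was used. Since $b>2\chi\mu$, Lemma \ref{ends}(2) gives $\phi(\infty)=r^*/b$. Thus $(\phi,\Psi_\phi)$ is the profile of the required wave.
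\end{proof}

The next statement was conjectured in \cite{SX2} for $c<-2\sqrt{r^*}$. For such $c$ and nondecreasing $r$, Xue and Zhao \cite{XZ} exclude waves connecting the two constant states under the further condition $b\ge\big(1+\frac{(\sqrt{r^*}-\sqrt\nu)_+}{2(\sqrt{r^*}+\sqrt\nu)}\big)\chi\mu$. Our proof uses the cumulative mass, a standard device for Keller-Segel systems \cite{JL}.

\begin{prop}\label{sharp}
Let $r$ be as in Case 1, $b>\chi\mu$ and $c\le-2\sqrt{r^*}$. Then \eqref{profile} has no bounded positive solution $(u,v)$ with $u(-\infty)=0$.
\end{prop}

\begin{proof}
Suppose that $(u,v)$ is such a solution, and put $\kappa=\sqrt{r^*}$. Then $v=\Psi_u$, so $v'(-\infty)=0$. The function $J=u'+(c-\chi v')u$ satisfies $J'=u(bu-r)$, which is positive near $-\infty$. Since $u'\to0$ along some sequence tending to $-\infty$, we get $J(-\infty)=0$. Thus, near $-\infty$, we have $J>0$ and $u'>(2\kappa+\chi v')u>\kappa u$. Integrating, we find that $m(x)=\int_{-\infty}^xu$ is finite and that $u>\kappa m$ near $-\infty$.

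Suppose that $u-\kappa m$ has a first zero $y$. Then $u'(y)\le\kappa u(y)$, and $v'(y)\ge-\frac\mu2m(y)$ by \eqref{Psi}. Hence $J(y)\le\big(\frac{\chi\mu}{2}m(y)-\kappa\big)u(y)$. On the other hand, $u^2\ge\kappa mm'$ on $(-\infty,y]$, so
\[
J(y)=\int_{-\infty}^y(bu^2-ru)\ge\frac{b\kappa}{2}m(y)^2-\kappa^2m(y)=\Big(\frac b2m(y)-\kappa\Big)u(y).
\]
This contradicts $b>\chi\mu$. Therefore $u=m'>\kappa m$ on $\R$. Then $m$ and $u$ grow at least exponentially, although $u$ is bounded.
\end{proof}

\section{Forced wave solutions in Case 2}

In this section the lower bound comes from comparing \eqref{main} with \eqref{eig} at a single point.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $L$ with $\lambda_L>0$, and let $w$ be an eigenfunction for $\lambda_L$ that is positive in $(-L,L)$. There $s=w'/w$ satisfies $s'+s^2+cs+r=\lambda_L$. Let $n>L$ and $p=u_n'/u_n$. The function $\ln(w/u_n)$ tends to $-\infty$ at $\pm L$, so it attains its maximum at some $y\in(-L,L)$. Then $s(y)=p(y)$ and $s'(y)\le p'(y)$, and \eqref{main} gives
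\[
\lambda_L\le\big(p'+p^2+cp+r\big)(y)\le Cu_n(y)^\alpha.
\]
Thus $\max_{[-L,L]}u_n\ge(\lambda_L/C)^{1/\alpha}$ for all $n>L$, and so $\phi\not\equiv0$. By Lemma \ref{limit}, $\phi>0$ on $\R$, and by Lemma \ref{ends}(1), $\phi(\pm\infty)=0$. Hence $(\phi,\Psi_\phi)$ is the profile of a forced wave connecting $(0,0)$ and $(0,0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C. J. Nagelkerke and P. A. Zegeling, Can a species keep pace with a shifting climate?, {\it Bull. Math. Biol.} 71 (2009), 399--429.

\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, Traveling wave solutions to combustion models and their singular limits, {\it SIAM J. Math. Anal.} 16 (1985), 1207--1242.

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, arXiv:1710.03628.

\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local advection, arXiv:1709.00923.

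\bibitem{HR} C. Henderson and M. Rezek, Traveling waves for the Keller-Segel-FKPP equation with strong chemotaxis, arXiv:2304.10024.

\bibitem{HZ} H. Hu and X. Zou, Existence of an extinction wave in the Fisher equation with a shifting habitat, {\it Proc. Amer. Math. Soc.} 145 (2017), 4763--4771.

\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, {\it Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{NPR} G. Nadin, B. Perthame and L. Ryzhik, Traveling waves for the Keller-Segel system with Fisher birth terms, {\it Interfaces Free Bound.} 10 (2008), 517--538.

\bibitem{SS1} R. B. Salako and W. Shen, Global existence and asymptotic behavior of classical solutions to a parabolic-elliptic chemotaxis system with logistic source on $\R^N$, {\it J. Differential Equations} 262 (2017), 5635--5690.

\bibitem{SS2} R. B. Salako and W. Shen, Spreading speeds and traveling waves of a parabolic-elliptic chemotaxis system with logistic source on $\R^N$, {\it Discrete Contin. Dyn. Syst.} 37 (2017), 6189--6225.

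\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial spreading in parabolic-elliptic Keller-Segel systems with logistic source?, {\it J. Math. Biol.} 79 (2019), 1455--1490.

\bibitem{SX1} W. Shen and S. Xue, Persistence and spreading speeds of parabolic-elliptic Keller-Segel models in shifting environments, arXiv:1912.11163.

\bibitem{SX2} W. Shen and S. Xue, Forced waves of parabolic-elliptic Keller-Segel models in shifting environments, arXiv:2007.15439.

\bibitem{TW} J. I. Tello and M. Winkler, A chemotaxis system with logistic source, {\it Comm. Partial Differential Equations} 32 (2007), 849--877.

\bibitem{Vo} H.-H. Vo, Time-periodic chemotaxis in shifting environments: propagation and planar forced waves in $\R^N$, arXiv:2610.36627.

\bibitem{XZ} S. Xue and X.-Q. Zhao, Propagation dynamics of a parabolic-elliptic chemotaxis model in a time-periodic shifting environment, arXiv:2610.34753.

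\end{thebibliography}

\end{document}
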